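\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Strong Traces with Variable Coefficients]{Strong Traces for Conservation Laws and Degenerate Parabolic-Hyperbolic Equations with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strong traces, quasi-solutions, heterogeneous flux, H\"ormander's condition}
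\subjclass{35L65, 35K65, 35H10}

\begin{abstract}
Panov proved that bounded quasi-solutions of a scalar conservation law with flux $f(u)$ have strong traces, with no non-degeneracy condition. We decide whether this extends to fluxes $f(t,x,u)$. It does in every dimension if the flux is smooth and is analytic in $(t,x)$, and then it also holds for anisotropic degenerate parabolic equations at their hyperbolic boundaries. In one space dimension the initial trace is strong for every $C^1$ flux. Both results apply to entropy solutions. In two or more space dimensions the extension is false for $C^\infty$ fluxes: we construct a weak solution with no strong initial trace, whose entropy production, of both signs, vanishes to infinite order at $t=0$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper deals with the boundary values of bounded solutions of
\begin{equation}\label{e1.1}
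\Div F(z,u)=\Div\big(A(z,u)\nabla u\big),\quad z\in\Om\subset\R^N,\qquad A=\sum_{k=1}^p\sigma_k\otimes\sigma_k .
\end{equation}
One of the variables may be time. The basic case, with $p=0$, is
\begin{equation}\label{e1.2}
\po_tu+\Div_xf(t,x,u)=0,\qquad t>0,\ x\in\R^d .
\end{equation}
The question is local, so we fix an open set $U\subset\R^N$, write $z=(z_1,\hat z)$, and put
$$
\rho(z)=z_1-\gamma(\hat z),\qquad \Om=U\cap\{\rho>0\},\qquad \Gamma=U\cap\{\rho=0\}.
$$
Except in Theorem~\ref{T:1.2}, $F$ and the $\sigma_k$ belong to $C^\infty(U\times\R;\R^N)$. They define vector fields depending on a parameter $\xi\in\R$,
$$
X=\po_\xi F(z,\xi)\cdot\nabla_z,\qquad Y_k=\sigma_k(z,\xi)\cdot\nabla_z .
$$
We assume that $\Gamma$ is a hyperbolic boundary, meaning that
\begin{equation}\label{e1.H}
\text{either $p=0$ and $\gamma\in C^1$,\quad or\quad $\gamma\in C^\infty$ and $Y_k\rho=0$ on $\Gamma\times\R$ for all $k$.}
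\end{equation}
This holds for the initial plane of an evolution equation. A trace can be expected only on the non-characteristic set
$$
\cN=\{(z,\xi)\in\Gamma\times\R:\ X\rho(z,\xi)\ne0\},
$$
which for the initial plane is all of $\Gamma\times\R$.

We say that the coefficients are \emph{analytic in $z$} if $\po_\xi^iF(\cdot,\xi)$ and $\po_\xi^i\sigma_k(\cdot,\xi)$ are real analytic in $U$ for all $i\ge0$ and all $\xi$. We use this only through a rank condition. Let $\fL$ be the Lie algebra generated by the fields $\po_\xi^iX$ and $\po_\xi^iY_k$, $i\ge0$, and let $\rk(z,\xi)$ be the dimension of the space $\fL(z,\xi)\subset\R^N$ of its values. Let $\cR$ be the set of points of $\cN$ near which $\rk$ is constant in $U\times\R$. The condition is that
\begin{equation}\label{e1.R}
\text{for a.e.\ $z\in\Gamma$, the section $\cR_z\subset\R$ is dense in the section $\cN_z$.}
\end{equation}
The rank may take any value.

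Strong traces without $BV$ bounds were found by Chen and Rascle \cite{CR} in one dimension. Vasseur \cite{Va} obtained them in all dimensions by a blow-up method. Both works treat fluxes $F(u)$ that are non-degenerate: no nontrivial linear combination of the components of $\po_\xi F$ vanishes on a large set of $\xi$. Kwon and Vasseur \cite{KV} removed this hypothesis in one dimension. Panov \cite{P1,P2} removed it in all dimensions, and did so for quasi-solutions, whose entropy production is a measure of any sign. For parabolic equations, Kwon \cite{Kw} considered isotropic diffusion. Frid and Li \cite{FL} obtained traces on the hyperbolic boundary of a product domain under a non-degeneracy condition. Erceg and Mitrovi\'c \cite{EM} obtained initial traces without such a condition; a stochastic first order version is in \cite{EKKM}. In all these works the flux and the diffusion depend only on $u$.

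For variable coefficients, the theorems of Aleksi\'c and Mitrovi\'c \cite{AM} and of Neves, Panov and Silva \cite{NPS} need hypotheses of non-degeneracy type, and \cite{NPS} shows that some such hypothesis is necessary for rough fluxes. The recent paper \cite{Mi} avoids them by means of $BV$ bounds in time and in the tangential directions. The existence of initial traces for entropy solutions of \eqref{e1.2} with $f\in C^1$ is stated as an open problem in the introduction of \cite{EM}. The difficulty is already visible in
$$
\po_tu+\po_{x_1}(u^2)+\po_{x_2}(u^3)+\po_{x_3}(x_1u^3)=0 .
$$
At each point the vectors $\po_\xi F$ lie in a hyperplane, so non-degeneracy fails everywhere. These hyperplanes are not tangent to a foliation, so no variable can be turned into a parameter as in Panov's induction on the dimension.

Our starting point is the anisotropic blow-up of \cite{FL}. There, transport directions are dilated by $\ve$ and diffusion directions by $\ve^{1/2}$. Compactness shows that the limit of the kinetic function is again an indicator, and a linear equation identifies it with the weak trace. We attach the same two weights to the fields $X$ and $Y_k$, instead of to coordinates, and let them propagate to all commutators. The blow-up then takes place on Carnot--Carath\'eodory balls, and a hypoelliptic estimate replaces the averaging lemma.

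Let $\mathcal M$ be the space of Radon measures on $\Om\times\R$ with finite variation on $(K\cap\Om)\times[-R,R]$ for all compact $K\subset U$ and all $R>0$.

\begin{definition}\label{D:1.1}
Let $u\in L^\infty(\Om)$ and $\chi(z,\xi)=\one_{\{\xi<u(z)\}}$. If $p>0$, suppose that the chain rule
\begin{equation}\label{e1.3}
Y_k\chi=n_k:=g_k(z)\,\delta(\xi-u(z))
\end{equation}
holds with some $g_k\in L^2_{\rm loc}(\Om)$. All identities are meant in $\mathcal D'(\Om\times\R)$.
\begin{enumerate}
\item[{\bf(i)}] $u$ is a \emph{quasi-solution} if $g_k\in L^2(K\cap\Om)$ for all compact $K\subset U$, and
\begin{equation}\label{e1.4}
\Div_z\Big(\chi\,\po_\xi F-\sum_k\sigma_kn_k\Big)=\po_\xi m+\mu\quad\text{for some }m,\mu\in\mathcal M .
\end{equation}
\item[{\bf(ii)}] $u$ is an \emph{entropy solution} if
\begin{equation}\label{e1.5}
\Div_z\Big(\chi\,\po_\xi F-\sum_k\sigma_kn_k\Big)-\po_\xi(\chi\Div_zF)=\po_\xi m_0
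\end{equation}
for a Radon measure $m_0\ge\sum_kg_k^2\,\delta(\xi-u)$ supported in $\{|\xi|\le\|u\|_\infty\}$.
\end{enumerate}
\end{definition}

Part (ii) is the usual kinetic formulation; see \cite{CP,Da}. If $p=0$, the left side of \eqref{e1.5} equals $-\po_\xi\fe_\xi$, where
$$
\fe_\xi=\Div_z\big[\one_{\{u>\xi\}}(F(z,u)-F(z,\xi))\big]+\one_{\{u>\xi\}}\Div_zF(z,\xi)
$$
is the Kruzhkov entropy production. Thus (i) holds whenever $\sup_\xi|\fe_\xi|(K\cap\Om)<\infty$ for all compact $K\subset U$.

For $z\in\Gamma$ put $d_z(a,b)=\big|\int_a^b\one_\cN(z,\xi)\,d\xi\big|$. The normal flux and the normal entropy fluxes at $z$ are locally Lipschitz with respect to $d_z$. Our first result is the following.

\begin{theorem}\label{T:1.1}
Assume \eqref{e1.H}. Suppose that the coefficients are analytic in $z$ or, more generally, that \eqref{e1.R} holds. For every quasi-solution, and in particular for every entropy solution, there is $u^\tau\in L^\infty(\Gamma)$ such that, for all compact $K\subset\Gamma$,
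\begin{equation}\label{e1.6}
\lim_{\ve\to0}\frac1\ve\int_0^\ve\int_Kd_z\big(u(z+se_1),u^\tau(z)\big)\,d\hat z\,ds=0 .
\end{equation}
If $p=0$, or if $Y_k\rho\equiv0$ for all $k$, the inner integral has essential limit $0$ as $s\to0+$. In particular, for an evolution equation, $\operatorname*{ess\,lim}_{t\to0+}u(t,\cdot)$ exists in $L^1_{\rm loc}$.
\end{theorem}

In one space dimension no structure is needed.

\begin{theorem}\label{T:1.2}
Let $d=1$, $\Gamma=U\cap\{t=0\}$ and $f\in C^1(U\times\R)$. For every quasi-solution of \eqref{e1.2}, and in particular for every entropy solution, $\operatorname*{ess\,lim}_{t\to0+}u(t,\cdot)$ exists in $L^1_{\rm loc}(\Gamma)$.
\end{theorem}

The third result shows that analyticity cannot be weakened to smoothness in Theorem~\ref{T:1.1}, and that the dimension cannot be raised in Theorem~\ref{T:1.2}.

\begin{theorem}\label{T:1.3}
Let $d\ge2$. There are a flux $f=f(t,u)\in C_c^\infty(\R^2;\R^d)$ and a weak solution $u\in C((0,\infty);L^1(\R^d))$ of \eqref{e1.2}, with $0\le u\le1$, such that:
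\begin{enumerate}
\item[(i)] $\sup_{\xi\in\R}|\fe_\xi|\big((0,t)\times\R^d\big)\le C_jt^j$ for all $t>0$ and all $j\ge0$;
\item[(ii)] $u(t,\cdot)$ has a weak-$*$ limit $u_0$ as $t\to0+$, but $\inf_{t>0}\|u(t,\cdot)-u_0\|_{L^1}>0$.
\end{enumerate}
The functions $u(t,\cdot)$ are supported in a fixed compact set.
\end{theorem}

Two short lemmas reduce Theorem~\ref{T:1.1} to quasi-solutions under \eqref{e1.R}.

\begin{lemma}\label{L:1.1}
Under \eqref{e1.H}, entropy solutions are quasi-solutions. For $p=0$ this needs only $F\in C^1$.
\end{lemma}

\begin{proof}
Let $\zeta_\ve=\zeta(\rho/\ve)$, where $\zeta\ge0$ is smooth, $\zeta=0$ on $(-\infty,1/2]$ and $\zeta=1$ on $[1,\infty)$. Test \eqref{e1.5} with $\zeta_\ve\varphi(z)\theta(\xi)$, where $0\le\varphi\in C_c^\infty(U)$, $\theta\in C_c^\infty(\R)$ and $\theta'=1$ on $\{|\xi|\le\|u\|_\infty\}$. The gradient of $\zeta_\ve$ is bounded in $L^1_{\rm loc}$. If $p>0$, then $Y_k\rho$ is $\rho$ times a smooth function, so $Y_k\zeta_\ve$ and $Y_k^2\zeta_\ve$ are locally bounded uniformly in $\ve$. Using \eqref{e1.3} in the diffusion term, we get $\int\zeta_\ve\varphi\,dm_0\le C$. Hence $m_0\in\mathcal M$, and the $g_k$ are square integrable up to $\Gamma$.
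\end{proof}

\begin{lemma}\label{L:1.2}
If the coefficients are analytic in $z$, then \eqref{e1.R} holds.
\end{lemma}

\begin{proof}
Let $O\subset U$ be an open ball and $I$ an open interval with $X\rho\ne0$ on $O\times I$. Using countably many such products, it suffices to show that $\cR_z$ meets $I$ for a.e.\ $z\in\Gamma\cap O$. Let $r_*$ be the maximum of $\rk$ on $O\times I$, attained at some level $\xi_*$. The set $Z=\{z\in O:\rk(z,\xi_*)<r_*\}$ lies in the zero set of a nonzero analytic function, so it is Lebesgue null.

As in Nagano's theorem \cite{Na}, $Z$ is invariant under the flow of $X=X(\cdot,\xi_*)$. Indeed, for $V\in\fL$ the map $s\mapsto((\exp sX)^*V)(z)$ is analytic, with Taylor coefficients $(\ad X)^jV(z)/j!\in\fL(z,\xi_*)$. So the rank cannot increase along the flow in either direction. The flow is transversal to $\Gamma$, hence $Z\cap\Gamma$ is null in $\Gamma$. For $z\in(\Gamma\cap O)\setminus Z$, lower semicontinuity gives $\rk=r_*$ near $(z,\xi_*)$.
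\end{proof}

We should say what is not proved. For quasi-solutions, the three theorems decide whether Panov's result extends to regular heterogeneous fluxes. For entropy solutions, they answer the question of \cite{EM} affirmatively for the fluxes in Theorems~\ref{T:1.1} and~\ref{T:1.2}. The solution in Theorem~\ref{T:1.3} is not an entropy solution, so the case of entropy solutions with $d\ge2$ and an arbitrary $C^1$ flux remains open. Theorem~\ref{T:1.3} shows that a proof in that case must use the sign of the entropy production, and not only its finiteness. Also, when the coefficients do not depend on $z$, the results of \cite{P2,EM} need less regularity in $u$ than Theorem~\ref{T:1.1}, and \cite{EM} does not assume \eqref{e1.3}.

Section~\ref{S:2} contains two facts about bracket generating vector fields. Theorem~\ref{T:1.1} is proved in Section~\ref{S:3}, Theorem~\ref{T:1.2} in Section~\ref{S:4}, and Theorem~\ref{T:1.3} in Section~\ref{S:5}.

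\section{H\"ormander Vector Fields}\label{S:2}

Let $Z_1,\dots,Z_q$ be smooth vector fields on an open set $O\subset\R^n$ which span $\R^n$ at every point. Suppose that they have integer degrees $d_j\ge1$ with
\begin{equation}\label{e2.1}
[Z_i,Z_j]=\sum_{d_l\le d_i+d_j}c_{ij}^lZ_l,\qquad c_{ij}^l\in C^\infty(O).
\end{equation}
The ball $B(z,r)$ consists of the endpoints of the paths $c:[0,1]\to O$ with $c(0)=z$, $\dot c=\sum_ja_j(t)r^{d_j}Z_j(c)$ and $\|\sum_ja_j^2\|_\infty<1$. If $y\in B(z,r)$, then $z\in B(y,r)$ and $B(y,r)\subset B(z,2r)$.

\begin{theorem}[Nagel, Stein and Wainger \cite{NSW}; in this form {\cite[Section~7.1]{SS}}]\label{T:2.1}
For each compact $K\subset O$ there are $r_0>0$ and a Euclidean ball $D\subset\R^n$ centered at $0$ such that the following hold, with constants independent of $z\in K$ and $0<r\le r_0$.
\begin{enumerate}
\item[(i)] $|B(z,2r)|\le C|B(z,r)|$.
\item[(ii)] There is a smooth diffeomorphism $\Phi$ of $D$ onto an open subset of $B(z,r)$, with $\Phi(0)=z$ and $C^{-1}\le|\det D\Phi|/|B(z,r)|\le C$.
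\item[(iii)] The fields $r^{d_j}\Phi^*Z_j$ are bounded in every $C^l(D)$. At each point of $D$, some $n$ of them have determinant at least $C^{-1}$ in absolute value.
\end{enumerate}
\end{theorem}

The next lemma takes the place of the averaging lemma. Its proof is H\"ormander's smoothing argument \cite{Ho}, carried out in $L^1$. An $L^1$ inequality of this kind is due to Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}. We give the proof because we need it for measures and for varying fields.

\begin{lemma}\label{L:2.1}
Let $V_0^\nu,\dots,V_J^\nu$ be vector fields near $0\in\R^M$ which converge in $C^\infty$ as $\nu\to\infty$. Assume that the Lie algebra generated by the limits spans $\R^M$ at $0$. Let $w^\nu$ be bounded in $L^\infty$, and suppose that
$$
V_0^\nu w^\nu=\mu_0^\nu+\sum_{j=1}^JV_j^\nu\mu_j^\nu ,
$$
where all $\mu_j^\nu$, and $V_j^\nu w^\nu$ for $j\ge1$, are measures with uniformly bounded variation. Then $(w^\nu)$ is precompact in $L^1$ on a neighborhood of $0$.
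\end{lemma}

\begin{proof}
Step \#1. We take $\nu$ large and omit it; no constant will depend on it. Give $V_0$ weight $2$ and the other fields weight $1$. After a cut-off, the fields have compact support in $\R^M$. For some $\ell\ge2$, a fixed set of $M$ iterated brackets of weight at most $\ell$ is then uniformly independent near a closed ball $B_0$ centered at $0$. Let $Z_1,\dots,Z_q$ list all iterated brackets of weight at most $\ell$ that involve some $V_j$ with $j\ge1$, including these fields themselves. Order them by nondecreasing weight $d_i$, and put $Z_0=V_0$, $d_0=2$.

The hypotheses are preserved when $w$ is cut off and mollified, since the commutator of a mollifier with a smooth vector field is uniformly bounded from measures to $L^1$. So we may assume that $w\in C_c^\infty(B_0)$ and
\begin{equation}\label{e2.2}
\|w\|_1+\sum_{j\ge1}\|V_jw\|_1\le1,\qquad \Big|\int wV_0\psi\Big|\le\|\psi\|_\infty+\sum_{j\ge1}\|V_j\psi\|_\infty
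\end{equation}
for all bounded smooth $\psi$. For a diffeomorphism $\phi$ put $\osc(\phi)=\|w\circ\phi-w\|_1$. Set
$$
\omega(h)=h^{-M}\iint_{|x-y|<h}|w(x)-w(y)|\,dx\,dy,
$$
$$
M_0=\sup_{0<|\theta|\le1}\frac{\osc(\exp\theta V_0)}{|\theta|^{1/2}},\qquad M_1=\sup_{h>0}\frac{\omega(h)}{h^{1/\ell}} .
$$
Both numbers are finite, and the lemma follows from a uniform bound on $M_1$. For maps with Jacobians between $1/4$ and $4$,
\begin{equation}\label{e2.3}
\osc(\phi\circ\phi')\le4\osc(\phi)+\osc(\phi'),\qquad \osc(\phi)\le C\omega(2h)\ \text{ if }|\phi-{\rm id}|\le h .
\end{equation}
For the second inequality, compare $w(x)$ and $w(\phi(x))$ with the mean of $w$ on the ball of radius $h$ about $x$.

\smallskip
Step \#2. Let $\tau>0$ be small. Call $\phi$ \emph{admissible} if its Jacobian is $1+O(\tau)$ and it lies within $O(\tau^{\ell+1})$ of a map $\exp\sum_{i\ge1}\theta_i\tau^{d_i}Z_i$ with $\theta_i=O(1)$. In the free nilpotent group truncated at weight $\ell$, every element of a given compact set is a product of boundedly many exponentials of generators with coefficients in $[-1,1]$. By the Campbell--Hausdorff and Taylor formulas, an admissible map therefore agrees, up to $O(\tau^{\ell+1})$, with a composition of at most $C$ flows $\exp(c\tau^2V_0)$ and $\exp(c\tau V_j)$, $j\ge1$, $|c|\le1$.

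Let $0<\ve\le1$. We apply this to the generators $\ve^2V_0$ and $\ve^{-\ell}V_j$. This change multiplies each $Z_i$, $i\ge1$, by a number at least $1$, so the number of factors does not depend on $\ve$. By \eqref{e2.2} and \eqref{e2.3}, for $\tau\le\tau_\ve$ and admissible $\phi$,
\begin{equation}\label{e2.4}
\osc(\phi)\le\tau\big(C\ve M_0+C_\ve+C_\ve\tau^{1/\ell}M_1\big).
\end{equation}
Let $Z_{i_1},\dots,Z_{i_M}$ be the independent brackets, with $Z_0$ allowed. For $x\in B_0$, the map $\theta\mapsto\exp(\theta_1Z_{i_1})\cdots\exp(\theta_MZ_{i_M})x$ has bounded Jacobian. Its image of the cube $|\theta_j|\le\tau^\ell$ contains a ball of radius $c\tau^\ell$ about $x$. So \eqref{e2.4} with $\ve=1$ gives $\omega(c\tau^\ell)\le C\tau(1+M_0+\tau^{1/\ell}M_1)$ for small $\tau$. Since $\omega\le C$, it follows that
\begin{equation}\label{e2.5}
M_1\le C(1+M_0).
\end{equation}
After decreasing $\tau_\ve$ we obtain, for $\tau\le\tau_\ve$ and admissible $\phi$,
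\begin{equation}\label{e2.6}
\osc(\phi)+\omega(C\tau^{\ell+1})\le\tau(C\ve M_0+C_\ve).
\end{equation}

\smallskip
Step \#3. Write $e^Z\psi=\psi\circ\exp Z$. For $i\ge0$, $l\ge1$ and $|\theta|\le1$, Taylor's formula gives
\begin{equation}\label{e2.7}
e^{-\theta\tau^{d_i}Z_i}\,\tau^{d_l}Z_l\,e^{\theta\tau^{d_i}Z_i}=\sum_{j\ge l}c_j\tau^{d_j}Z_j+\tau^{\ell+1}R,
\end{equation}
with bounded numbers $c_j$ and a bounded vector field $R$. Let $\|\psi\|_\infty\le1$, and let $\psi_{q+1}$ be its mollification at scale $\tau^{\ell+1}$. With a smooth probability density $\varphi$ supported in $(-1,1)$, define
$$
\psi_i=\int\varphi(\theta)\,e^{\theta\tau^{d_i}Z_i}\psi_{i+1}\,d\theta,\qquad i=q,\dots,1 .
$$
By descending induction, $\tau^{\ell+1}|\nabla\psi_i|+\sum_{l\ge i}\tau^{d_l}|Z_l\psi_i|\le C$. Here the term $l=i$ is handled by integrating by parts in $\theta$, and the terms $l>i$ by \eqref{e2.7}.

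Now let $|\theta|\le\tau^2$ and $E=e^{\theta V_0}$. By \eqref{e2.7} with $i=0$, we have $|V_jE\psi_1|\le C/\tau$ for $j\ge1$. Integrating \eqref{e2.2} in $\theta$ gives
$$
\Big|\int w\,(E\psi_1-\psi_1)\Big|\le C\tau .
$$
Again by \eqref{e2.7}, for $i\ge1$ and $|\theta'|\le1$ the operator $Ee^{\theta'\tau^{d_i}Z_i}E^{-1}$ and its inverse are compositions with admissible maps. A change of variables and \eqref{e2.6} therefore bound $|\int wE(\psi_i-\psi_{i+1})|$ by $\tau(C\ve M_0+C_\ve)$. The estimate of $\omega$ in \eqref{e2.6} gives the same bound for $|\int wE(\psi_{q+1}-\psi)|$. These bounds also hold for $\theta=0$. Adding them, we find
$$
\Big|\int w\,(E\psi-\psi)\Big|\le\tau(C\ve M_0+C_\ve)\qquad(\tau\le\tau_\ve).
$$
Taking the supremum over $\psi$ gives $M_0\le C\ve M_0+C_\ve$. A small $\ve$ yields $M_0\le C$, and \eqref{e2.5} ends the proof.
\end{proof}

\section{Strong trace property}\label{S:3}

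We first describe the argument. The kinetic function has a weak trace, and this trace is strong as soon as it takes only the values $0$ and $1$. Since it is monotone in $\xi$, it is enough to check this near a dense set of levels. Near a point of $\cR$ the equation restricts to the leaves of a foliation, on which the brackets span the tangent space. On a leaf we blow up with the maps of Theorem~\ref{T:2.1}. The reduction to indicators and the choice of blow-up points follow \cite{Va}, the weights come from \cite{FL}, and the use of dense levels and of slicing goes back to \cite{P1,P2}.

\begin{proof}[Proof of Theorem~\ref{T:1.1}]
By Lemmas~\ref{L:1.1} and~\ref{L:1.2}, we may assume that $u$ is a quasi-solution and that \eqref{e1.R} holds. There are five steps.

\smallskip
Step \#1 (Weak trace). Extend $\chi,n_k,m,\mu$ by zero to $U\times\R$. For $z\in\Gamma$ put $\chi_s(z,\xi)=\chi(z+se_1,\xi)$. Let $\chi^\tau$ be a weak-$*$ limit point of $\ve^{-1}\int_0^\ve\chi_s\,ds$ as $\ve\to0$. It is nonincreasing in $\xi$, equal to $1$ for $\xi<-\|u\|_\infty$, and equal to $0$ for $\xi>\|u\|_\infty$.

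Test \eqref{e1.3} and \eqref{e1.4} with $\zeta_\ve\varphi$, where $\varphi\in C_c^\infty(U\times\R)$ and $\zeta_\ve=\min(\rho^+/\ve,1)$. This is allowed by approximation, because $z$-derivatives are paired only with $\chi$ and $n_k$, whose $z$-marginals are absolutely continuous. By \eqref{e1.H}, the functions $Y_k\zeta_\ve$ are locally bounded and tend to $0$ pointwise in $\Om\times\R$. Letting $\ve\to0$, we obtain in $U\times\R$
\begin{equation}\label{e3.1}
Y_k\chi=n_k,\qquad \Div_z\Big(\chi\,\po_\xi F-\sum_k\sigma_kn_k\Big)=\po_\xi m+\mu+\chi^\tau X\one_\Om .
\end{equation}
Here $X\one_\Om$ is the measure $X\rho\,d\hat z\,d\xi$ on $\Gamma\times\R$. Thus $\chi^\tau$ is uniquely determined on $\cN$, and the whole family of averages converges to it there. If $p=0$ or all $Y_k\rho$ vanish identically, we can use $\min((\rho-s)^+/\ve,1)$ instead, and let first $\ve\to0$ and then $s\to0$. This shows that $\chi_s\rightharpoonup\chi^\tau$ on $\cN$ as $s\to0$ outside a null set. For $p=0$ all of this needs only $F\in C^1$.

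Suppose that $\chi^\tau\in\{0,1\}$ a.e.\ on $\cN$. Then $\chi^\tau=\one_{\{\xi<u^\tau\}}$ there, with $u^\tau=\operatorname{ess\,sup}\{\xi:\chi^\tau>1/2\}$. On $\cN$ the function $|\chi_s-\chi^\tau|=\chi^\tau+(1-2\chi^\tau)\chi_s$ is affine in $\chi_s$, so the weak convergence gives both conclusions of the theorem. We will prove the following.

\smallskip
\emph{Claim \#1.} Each point of $\cR$ has a neighborhood $O\times I$ such that, for a.e.\ $z\in\Gamma\cap O$, the open intervals on which $\chi^\tau(z,\cdot)\in\{0,1\}$ a.e.\ cover a dense subset of $I$.

\smallskip
Given the claim, a countable covering and \eqref{e1.R} show that these intervals cover a dense subset of $\cN_z$, for a.e.\ $z$. By monotonicity, $\{\xi:0<\chi^\tau(z,\xi)<1\}$ is an open interval up to a null set. It therefore cannot meet the open set $\cN_z$, and the theorem follows.

\smallskip
Step \#2 (Restriction to a leaf). After a change of $\mu$ within $\mathcal M$, \eqref{e3.1} reads
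\begin{equation}\label{e3.2}
Y_k\chi=n_k,\qquad X\chi=\sum_kY_kn_k+\po_\xi m+\mu+\chi^\tau X\one_\Om .
\end{equation}
This form is invariant under smooth changes of the variable $z$, if measures are pulled back as generalized functions.

Give weight $2$ to the fields $\po_\xi^iX$ and weight $1$ to the fields $\po_\xi^iY_k$. Choose $O\times I$ so small that $|X\rho|\ge c>0$ and $\rk=n$ on it, and that $\fL(z,\xi)$ has a fixed frame made of brackets of these fields. Let $\ell\ge2$ bound the weights of these brackets, and let $i_0$ bound the orders $i$ that occur in them. Since $\po_\xi\fL\subset\fL$, the frame solves a linear differential equation in $\xi$. Hence $\fL(z,\xi)$ does not depend on $\xi\in I$. This distribution is involutive. By the Frobenius theorem, after shrinking $O$, there are coordinates $(y,y')\in\R^n\times\R^{N-n}$ in which it is spanned by the $\po_{y_i}$. The leaves $\{y'={\rm const}\}$ are transversal to $\Gamma$.

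No derivative in $y'$ occurs in \eqref{e3.2}. Decompose $m$ and $\mu$ into an integral $dy'$ of measures on the leaves and a part carried by a null set of leaves. Test \eqref{e3.2} with $\varphi(y,\xi)\psi(y')$, for $\varphi$ in a countable dense set, and take absolutely continuous parts in $y'$. It follows that \eqref{e3.2} holds on almost every leaf, with the restrictions of $\chi$, $\chi^\tau$ and $g_k$, with $g_k$ square integrable, and with finite measures $m,\mu$ carried by $\{\rho>0\}$.

By Fubini's theorem it suffices to prove Claim~\#1 on such a leaf. We keep the notation $z,O,\Om,\Gamma,\rho$ there, so that now $O\subset\R^n$ and the brackets span $\R^n$. Surface measure on $\Gamma$ is denoted by $\cH$.

\smallskip
Step \#3 (Choice of the point and the level). Let $j_z(\xi)$ be the Taylor polynomial of order $\ell$ at $z$ of $(X,Y_1,\dots,Y_p)(\cdot,\xi)$. It is a smooth curve in a finite dimensional space. We increase $i_0$ so that it exceeds that dimension.

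\smallskip
\emph{Claim \#2.} For each $z$ there is a dense open set $G_z\subset I$ such that, if $\xi_0\in G_z$, then $j_z(\xi)=\sum_{i\le i_0}c_i(\xi)\,j_z^{(i)}(\xi_0)$ near $\xi_0$, with smooth scalar functions $c_i$.

\smallskip
In a given subinterval, let $l$ be the largest integer such that $j_z,\dots,j_z^{(l-1)}$ are independent at some point. Near that point $j_z^{(l)}$ is a smooth combination of them. So $j_z$ solves a linear equation of order $l$ with scalar coefficients, which gives the representation for every nearby $\xi_0$. This proves the claim.

Fix a rational $\xi_0\in I$. Let $Z_1,\dots,Z_q$ be all iterated brackets of weight at most $\ell$ of the fields $\po_\xi^iX(\cdot,\xi_0)$ and $\po_\xi^iY_k(\cdot,\xi_0)$, $i\le i_0$, including these fields. Take the weights as degrees. Then \eqref{e2.1} holds: by construction if $d_i+d_j\le\ell$, and by the spanning property otherwise. Put
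$$
\lambda(S)=(|m|+|\mu|)(S\times I)+\int_{S\cap\Om}\sum_kg_k^2\,dz,\qquad \beta(z)=\chi^\tau(z,\cdot)\in L^1(I),
$$
and, for $z\in\Gamma$,
$$
e_r(z)=\frac{r^2}{|B(z,r)|}\Big(\lambda(B(z,r))+\int_{\Gamma\cap B(z,r)}\|\beta(y)-\beta(z)\|_{L^1(I)}\,d\cH(y)\Big).
$$

\emph{Claim \#3.} $e_r\to0$ in $L^1(K,\cH)$ for every compact $K\subset\Gamma\cap O$.

\smallskip
Let $y$ be near $K$. The flow of $X(\cdot,\xi_0)$ maps $(0,r^2)\times(\Gamma\cap B(y,r))$ into $B(y,2r)$. Since $|X\rho|\ge c$, this map is injective and its Jacobian is bounded below. By Theorem~\ref{T:2.1}(i),
\begin{equation}\label{e3.3}
r^2\,\cH(\Gamma\cap B(y,r))\le C|B(y,r)| .
\end{equation}
Also $|B(y,r)|$ and $|B(z,r)|$ are comparable when $y\in B(z,r)$. So the kernel $k_r(z,y)=r^2\one_{B(z,r)}(y)/|B(z,r)|$ satisfies
$$
\int_Kk_r(z,y)\,d\cH(z)\le C,\qquad \int_\Gamma k_r(z,y)\,d\cH(y)\le C,
$$
and it vanishes for $|y-z|>Cr$. The first term of $e_r$ has integral at most $C\lambda(\{0<\rho<Cr\})$, which tends to $0$. The second tends to $0$ if $\beta$ is continuous, and hence in general, by density in $L^1(\Gamma;L^1(I))$. This proves the claim.

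Thus a.e.\ $z\in\Gamma\cap O$ has the following property: for each rational $\xi_0\in I$, the corresponding $e_r(z)$ tends to $0$ along some sequence $r\to0$. We fix such a $z$, a rational $\xi_0\in G_z$, and such a sequence. It remains to show that $\chi^\tau(z,\xi)\in\{0,1\}$ for a.e.\ $\xi$ near $\xi_0$.

\smallskip
Step \#4 (Blow-up of the coefficients). Let $\Phi_r:D\to B(z,r)$ be given by Theorem~\ref{T:2.1}, and put
$$
Z_j^r=r^{d_j}\Phi_r^*Z_j,\qquad X^r=r^2\Phi_r^*X,\qquad Y_k^r=r\,\Phi_r^*Y_k,\qquad \rho^r=r^{-2}\rho\circ\Phi_r .
$$

\emph{Claim \#4.} Along a subsequence, near $(0,\xi_0)$, we have $X^r\to\hat X$ and $Y_k^r\to\hat Y_k$ in $C^\infty$, and $\rho^r\to\hat\rho$ in $C^1$. Moreover $\hat\rho(0)=0$ and $\hat X\hat\rho\ne0$, and the Lie algebra generated by $\hat X,\hat Y_k,\po_\xi$ spans $\R^{n+1}$ at $(0,\xi_0)$.

\smallskip
Let $v$ be the variable in $D$. By Theorem~\ref{T:2.1}(iii), $\po_{v_i}=\sum_jb_{ij}^rZ_j^r$ with $b_{ij}^r$ bounded in every $C^l$. Hence
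\begin{equation}\label{e3.4}
\po_{v_i}(g\circ\Phi_r)=\sum_jb_{ij}^r\,r^{d_j}(Z_jg)\circ\Phi_r\qquad\text{for }g\in C^1 .
\end{equation}
By induction on $l$, $(\Phi_r-z)/r$ is bounded in every $C^l$. Let $R$ be a vector field whose Taylor polynomial of order $\ell$ at $z$ vanishes. We can write $R=\sum_jh_jZ_j$, where the $h_j$ vanish at $z$ to the same order. Then
$$
\Phi_r^*R=\sum_jr^{-d_j}(h_j\circ\Phi_r)Z_j^r=O(r)\quad\text{in every }C^l,
$$
also when $R$ depends smoothly on $\xi$. By Claim~\#2, the field $X(\cdot,\xi)$ differs from $\sum_ic_i(\xi)\po_\xi^iX(\cdot,\xi_0)$ by such an $R$, and likewise for $Y_k$. So $X^r$ and $Y_k^r$ are bounded in every $C^l$. We pass to a subsequence along which they and the $b_{ij}^r$ converge. Each $Z_j^r$ is the value at $\xi_0$ of a fixed bracket of $X^r,Y_k^r,\po_\xi$, so the spanning property follows from Theorem~\ref{T:2.1}(iii).

Fields of degree $1$ occur only if $p>0$. For them \eqref{e1.H} gives $Z_j\rho=\alpha_j\rho$ with $\alpha_j$ smooth. By \eqref{e3.4},
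$$
\po_{v_i}\rho^r=\sum_{d_j\ge2}b_{ij}^r\,r^{d_j-2}(Z_j\rho)\circ\Phi_r+r\rho^r\sum_{d_j=1}b_{ij}^r\,\alpha_j\circ\Phi_r .
$$
Since $\rho^r(0)=0$, Gronwall's lemma bounds $\rho^r$. The formula then shows that $\nabla\rho^r$ converges locally uniformly. Finally, $X^r\rho^r=(X\rho)\circ\Phi_r\to X\rho(z,\xi)\ne0$. This proves the claim.

\smallskip
Step \#5 (Identification of the limit). Put $\chi^r=\chi\circ\Phi_r$, $n_k^r=r\Phi_r^*n_k$, $m^r=r^2\Phi_r^*m$ and $\mu^r=r^2\Phi_r^*\mu$. Then \eqref{e3.2} becomes
\begin{equation}\label{e3.5}
Y_k^r\chi^r=n_k^r,\qquad X^r\chi^r=\sum_kY_k^rn_k^r+\po_\xi m^r+\mu^r+(\chi^\tau\circ\Phi_r)\,X^r\one_{\{\rho^r>0\}} .
\end{equation}
By Theorem~\ref{T:2.1}(ii), the mass of a pulled back measure is at most $C/|B(z,r)|$ times its mass over $B(z,r)$. Using the Cauchy--Schwarz inequality for $n_k^r$, we get
$$
\|m^r\|+\|\mu^r\|\le Ce_r(z),\qquad \|n_k^r\|\le Ce_r(z)^{1/2}.
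$$
The last term of \eqref{e3.5} has bounded mass by \eqref{e3.3}. It differs from the measure $\chi^\tau(z,\xi)X^r\one_{\{\rho^r>0\}}$ by at most $Ce_r(z)$ in mass. Also $\|\po_\xi\chi^r\|\le|D|$.

Lemma~\ref{L:2.1} now applies, with $V_0=X^r$ and with $Y_k^r,\po_\xi$ as the other fields. Along a subsequence, $\chi^r\to\hat\chi$ in $L^1$ near $(0,\xi_0)$, so $\hat\chi\in\{0,1\}$ a.e. The set $\{\hat\rho=0\}$ is null. Passing to the limit in \eqref{e3.5}, we find that
$$
w=\hat\chi-\chi^\tau(z,\xi)\one_{\{\hat\rho>0\}}\qquad\text{satisfies}\qquad \hat Xw=0 .
$$
Now $w=0$ where $\hat\rho<0$, and every integral curve of $\hat X$ that passes close to $(0,\xi_0)$ enters that region. Hence $w=0$ near $(0,\xi_0)$. Looking at the side $\hat\rho>0$, we conclude that $\chi^\tau(z,\xi)\in\{0,1\}$ for a.e.\ $\xi$ near $\xi_0$. This proves Claim~\#1 and the theorem.
\end{proof}

\section{Existence of traces for \eqref{e1.2} in one dimension}\label{S:4}

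In one dimension, the regions where $u$ is large and where it is small cannot pass through each other. This non-crossing idea is used for the Burgers equation by Marconi \cite{Ma}. Here we combine it with Smirnov's decomposition theorem \cite{Sm,PS}, in the following form.

Let $b\in L^1(\R^2;\R^2)$ have compact support, and let $\Div b$ be a finite measure. Suppose that $b$ is acyclic, that is, no nonzero field $\theta b$ with $0\le\theta\le1$ is divergence free. Then there is a finite measure $\eta$ on simple oriented rectifiable arcs $c$ such that
$$
b=\int[c]\,d\eta(c),\qquad |b|=\int|[c]|\,d\eta(c),
$$
where $[c]$ is the unit tangent times arc length. The initial points of the arcs are distributed according to $(\Div b)^+$.

\begin{proof}[Proof of Theorem~\ref{T:1.2}]
By Step~\#1 of Section~\ref{S:3}, we must show that $\chi^\tau\in\{0,1\}$ a.e. Take $0\le\varphi\in C_c^\infty(U)$ and $0\le\phi_\pm\in C_c^\infty(\R)$, with the support of $\phi_-$ to the left of that of $\phi_+$. For $t>0$ define
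$$
b_+=\varphi\int\phi_+\,\chi\,(1,\po_\xi f)\,d\xi,\qquad b_-=\varphi\int\phi_-\,(1-\chi)\,(1,\po_\xi f)\,d\xi ,
$$
and put $b_\pm=0$ for $t<0$. These bounded fields satisfy $|b_+||b_-|=0$ and $|b_\pm|\le C\,b_\pm\cdot e_t$. By \eqref{e3.1} and $f\in C^1$, their divergences are finite measures. On $\{t=0\}$ these measures have the densities
$$
\varrho_+=\varphi\int\phi_+\chi^\tau\,d\xi,\qquad \varrho_-=\varphi\int\phi_-(1-\chi^\tau)\,d\xi .
$$
Since $\chi^\tau$ is monotone in $\xi$, it suffices to prove that $\varrho_+\varrho_-=0$ a.e.

Testing with the function $t$ shows that $b_\pm$ are acyclic. In Smirnov's decomposition almost every arc has tangent $b_\pm/|b_\pm|$, so it is a Lipschitz graph $x=c(t)$. Fix $T>0$, and let $\eta_\pm$ be the restrictions of the decomposing measures to the arcs which start at $t=0$ and reach time $T$. Their initial points have densities $\varrho_\pm^T$, which increase to $\varrho_\pm$ as $T\downarrow0$.

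For Borel sets $\mathcal A_\pm$ of such arcs, put $H_\pm(t,x)=\eta_\pm\{c\in\mathcal A_\pm:c(t)<x\}$. On $(0,T)\times\R$ we have $(\po_xH_\pm,-\po_tH_\pm)=\theta_\pm b_\pm$ with $0\le\theta_\pm\le1$. So $H_\pm$ are Lipschitz on $[0,T]\times\R$, and $|\nabla H_+||\nabla H_-|=0$. Therefore
$$
\frac d{dt}\int H_+\po_xH_-\,dx=\int(\po_tH_+\po_xH_--\po_xH_+\po_tH_-)\,dx=0 .
$$
The integral on the left is the $\eta_+\otimes\eta_-$ measure of the pairs in $\mathcal A_+\times\mathcal A_-$ with $c_+(t)<c_-(t)$. The sets $\mathcal A_\pm$ are arbitrary. Hence, for each $t$, almost every pair has the same order at time $t$ as at time $0$.

Since $|b_+||b_-|=0$, we can fix $t\in(0,T)$ such that the distributions of $c(t)$ under $\eta_+$ and $\eta_-$ are mutually singular. Let $S_\pm\subset\R^2$ be the compact supports of the distributions of $(c(0),c(t))$. We have shown that
$$
(x-x')(y-y')\ge0\qquad\text{for }(x,y)\in S_+,\ (x',y')\in S_- .
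$$
Let $\Sigma$ be the set of $x$ over which both $S_+$ and $S_-$ have nonempty fibers. For $x\in\Sigma$, let $J_x$ be the convex hull of the union of the two fibers. If $x<x''<x'$ belong to $\Sigma$, then $\max J_x\le\min J_{x'}$; two points of the same set $S_\pm$ are compared through a point of the other set over $x''$. Thus no point is interior to three of the intervals $J_x$. So $J_x$ is a single point $h(x)$ for all but countably many $x\in\Sigma$.

The measure $\min(\varrho_+^T,\varrho_-^T)\,dx$ is carried by $\Sigma$. Its image under $h$ is dominated by each of two mutually singular measures, so it vanishes. Letting $T\to0$ gives $\varrho_+\varrho_-=0$.
\end{proof}

\section{Non-existence of traces for \eqref{e1.2} with a smooth flux}\label{S:5}

We build a solution which, backward in time, splits into finer and finer pieces, as in Depauw's example \cite{De} for rough linear transport. Our flux is smooth and does not depend on $x$, so the pieces must be moved by a different mechanism. The flux vanishes at $u=0$ and $u=1$, and every indicator function is a stationary weak solution. To move a triangle, we coat two of its sides with thin layers of intermediate values. Narrow spikes of $f$ at these values carry mass along the layers, from the back of the triangle to its front. This flux is almost tangent to the layers, so little entropy is produced at levels outside the spikes. Frequent changes of the values make the production small at every level.

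In the plane with coordinates $(x,y)$, let $\lambda(x)=(1-|x|)^+$, $T=\{0<y<\lambda(x)\}$ and $T'=\{0<y<2\lambda(x)\}$.

\begin{lemma}\label{L:5.1}
Let $L\in\R$ and let $n\ge8$ be even. There are $f\in C_c^\infty((0,1)^2;\R^2)$ and a weak solution $u\in C([0,1];L^1(\R^2))$ of $\po_tu+\Div f(t,u)=0$, with $0\le u\le1$, such that:
\begin{enumerate}
\item[(i)] $u(0)=\one_T$ and $u(1)=\one_{T+Le_1}$, and each $u(t)$ vanishes outside $T'+\theta Le_1$ for some $\theta\in[0,1]$;
\item[(ii)] $\int_0^1|f(t,\xi)|\,dt+|\fe_\xi|((0,1)\times\R^2)\le C/n$ for all $\xi\in\R$;
\item[(iii)] $|\po_t^a\po_\xi^bf|\le C_{ab}\,n^{2a+4b+2}$ for all $a,b\ge0$.
\end{enumerate}
The constants may depend on $L$, but not on $n$.
\end{lemma}

\begin{proof}
Step \#1 (Layered solutions). We work in phases, each with its own time $s\in[0,1]$. Over the base of the triangle we place graphs $h_0\ge\dots\ge h_n\ge0$. For $1\le i\le n$, layer $i$ is $\{h_i<y<h_{i-1}\}$. Layer $n+1$ is $\{0<y<h_n\}$, and layer $0$ is the rest of the plane. At most three vertical fronts, moving with constant speeds, divide the base into zones. In each zone the $h_i$ are affine in $(s,x)$, and layer $i$ carries a constant value $w_i$ and a constant flux $(P_i,Q_i)$. We take $w_0=0$ and $w_{n+1}=1$, both with zero flux.

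The Rankine--Hugoniot condition holds trivially on the base. On a vertical front it says that the jump of $P_i$ is the speed times the jump of $w_i$. On the graph of $h_i$ it reads
\begin{equation}\label{e5.1}
Q_{i+1}-Q_i=(w_{i+1}-w_i)\,\po_sh_i+(P_{i+1}-P_i)\,\po_xh_i,\qquad 0\le i\le n .
\end{equation}
We use \eqref{e5.1} to define $Q_1,\dots,Q_n$. After summation by parts, the remaining condition $Q_{n+1}=0$ becomes
\begin{equation}\label{e5.2}
\po_sh_n+\sum_{i=1}^n(w_i\po_s+P_i\po_x)(h_{i-1}-h_i)=0 .
\end{equation}
Let $R_i=Q_{i+1}-P_{i+1}\po_xh_i$ be the normal flux just below the graph of $h_i$.

Put $\delta=n^{-4}$ and
$$
c_i=\frac{n/2-i}{n^2}\quad(0\le i\le n),\qquad w_i^j=\frac i{n+1}+(-1)^ij\delta\quad(1\le i\le n,\ |j|\le n^2+1).
$$
Then $c_{i-1}-c_i=n^{-2}$, $c_n=-1/(2n)$ and $\sum_iw_i^j=n/2$. The numbers $w_i^j$ are at distance at least $\delta$ from each other and from $0$ and $1$, and $w_i^j<w_{i+1}^{j'}$ for all $j,j'$. For $1\le j\le n^2$, let $S_j$ be the state with $h_i=(1+c_i)\lambda$, with values $w_i^{-j}$ for $x<0$ and $w_i^j$ for $x>0$.

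\smallskip
Step \#2 (The three phases). In phases A and B the fronts are $x=0$ and $x=\pm(1-s)$. We call the two zones where $\lambda<s$ outer, and the other two inner. In $w_i^{\mp j}$ the upper sign refers to the left half.

\emph{Phase A leads from $\one_T$ to $S_j$.} Take $h_i=\lambda+c_i\min(s,\lambda)$. The outer zones have the values of $S_j$ and zero flux. The inner zones have the values $w_i^{\mp(j+1)}$ and $P_i=-(-1)^i\delta$. The conditions on the three fronts hold, and in the inner zones \eqref{e5.2} reads $c_n+(n/2)n^{-2}=0$. By \eqref{e5.1}, $P_i,Q_i,R_i=O(n^{-1})$. Also $\po_sh_i=O(n^{-1})$.

\emph{Phase B leads from $S_j$ to $S_{j+1}$.} Take $h_i=(1+c_i)\lambda$. The outer zones have the values of $S_{j+1}$ and zero flux. The inner zones have the values of $S_j$ and $P_i=(-1)^i\delta$. Again the conditions on the fronts hold, and \eqref{e5.2} holds because $n$ is even. Here $P_i,Q_i,R_i=O(n^{-3})$ and $\po_sh_i=0$.

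\emph{Phase C translates $S_j$ by $ve_1$, where $v=L/n^2$.} Take $h_i=(1+c_i)\lambda(x-vs)$ and the values $w_i=w_i^{\mp j}$, and let
$$
P_i=vw_i+vn(1+c_n),\qquad 1\le i\le n .
$$
The condition on the single front $x=vs$ holds. Up to a sign, the left side of \eqref{e5.2} is $-v(1+c_n)+n\cdot vn(1+c_n)n^{-2}=0$. By \eqref{e5.1}, $R_0=w_1\po_sh_0=O(|v|/n)$ and
$$
R_i-R_{i-1}=\pm\big[n^{-2}P_i-v(1+c_i)(w_{i+1}-w_i)\big].
$$
Both terms in the bracket equal $v/n+O(|v|/n^2)$. Hence $R_i=O(|v|/n)=O(n^{-3})$, although $P_i$ and $Q_i$ are only $O(n^{-1})$. Also $\po_sh_i=O(n^{-2})$.

\smallskip
Step \#3 (The flux function). Within one phase, each value $w\in(0,1)$ that is used occurs in only one layer and one zone. Let $g_w$ be its flux vector. Choose $\beta\in C_c^\infty((-\frac12,\frac12))$ with $0\le\beta\le1$ and $\beta(0)=1$, and set
$$
f(\xi)=\sum_wg_w\,\beta\big((\xi-w)/\delta\big).
$$
The bumps have disjoint supports in $(0,1)$, and $f(w)=g_w$. So each phase is a weak solution of $\po_su+\Div f(u)=0$.

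We begin with A for $j=1$. We then alternate C and B, using C once for each $j=1,\dots,n^2$. We end with A for $j=n^2$, reversed in time and with the opposite flux. Each phase is centered at the current position of the triangle. There are $2n^2+1$ phases, and the total displacement is $Le_1$.

For a fixed $\xi$, the sum of $|f(\xi)|$ over all phases is $O(1/n)$. Indeed, there are two phases A, each contributing $O(n^{-1})$, and fewer than $n^2$ phases B, each contributing $O(n^{-3})$. Different phases C use different values, so at most one of them contributes, by $O(n^{-1})$.

\smallskip
Step \#4 (Entropy production). We have $\fe_\xi=0$ unless $0\le\xi<1$. For such $\xi$, the Rankine--Hugoniot conditions show that $\fe_\xi$ is carried by the jumps between values $u_-\le\xi<u_+$. If $(\nu_s,\nu)$ is the space-time normal, its density there has modulus
$$
\big|(u_+-\xi)\nu_s+(f(u_+)-f(\xi))\cdot\nu\big| .
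$$
The base contributes at most $2|f(\xi)|$. In each zone only one graph $h_i$ is involved, and it contributes at most $C(n^{-1}|\po_sh_i|+|R_i|+|f(\xi)|)$. On each vertical front at most one layer is involved. Its thickness is at most $n^{-2}$, so it contributes at most $Cn^{-2}(\max|P_i|+|f(\xi)|)$. Thus the variation of $\fe_\xi$ in one phase is at most
$$
Cn^{-1}+C|f(\xi)|\ \text{ in phase A},\qquad Cn^{-3}+C|f(\xi)|\ \text{ in phases B and C}.
$$
The sum over all phases is $O(1/n)$.

Finally, run each phase on an interval of length $1/(2n^2+1)$, with $s=s(t)$ a rescaling of one fixed smooth nondecreasing function that is constant near the endpoints. Multiply the flux by $s'(t)$. This changes neither the variation of $\fe_\xi$ nor the time integral of $|f|$. Since $u$ is continuous in $L^1$, no entropy is produced between phases. This gives (i) and (ii), and (iii) follows from $\delta=n^{-4}$.
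\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.3}]
It suffices to treat $d=2$. For $d>2$ we multiply $u$ by the indicator of a cube in the other variables and give $f$ zero components in those directions.

\smallskip
Step \#1 (Splitting one triangle). Let $\Delta$ be a triangle with vertices $A_1,A_2,A_3$, indexed modulo $3$, with $A_1+A_2+A_3=0$. Its midlines divide it into four cells, $-\frac12\Delta$ and $\frac12(A_j+\Delta)$. Fix a small $\ve>0$. The \emph{core} of a triangle is its image under the homothety of ratio $\ve$ about its centroid. The core $\ve\Delta$ consists of the four pieces $-\frac\ve2\Delta$ and $\frac\ve2(A_j+\Delta)$. The first is the core of the middle cell. The $j$-th corner piece becomes the core of the $j$-th corner cell after translation by
$$
\frac{1-\ve}2A_j=\frac{1-\ve}6(A_{j+1}-A_{j+2})+\frac{1-\ve}3(A_j-A_{j+1}).
$$
For $j=1,2,3$ in turn we perform these two slides, in the order written. Each is parallel to a side of the piece, so it is realized by an affine image of Lemma~\ref{L:5.1} with that side as base.

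For small $\ve$, the moving solution stays in $\Delta$ and does not overlap the other pieces. To see this, use barycentric coordinates with respect to $(A_j,A_{j+1},A_{j+2})$. The solution stays within $O(\ve)$ of the broken line from $(\frac13,\frac13,\frac13)$ through $(\frac13,\frac12,\frac16)$ to $(\frac23,\frac16,\frac16)$. This line avoids $\po\Delta$ and the centroids of the other corner cells. Its second segment also avoids the origin. During the first slide, the line through the base separates the solution from the pieces still near the origin, by Lemma~\ref{L:5.1}(i).

\smallskip
Step \#2 (All scales). Repeated subdivision gives $4^\nu$ cells of generation $\nu$, each a translate of $\pm2^{-\nu}\Delta$. Let $E_\nu$ be the union of their cores. We pass from $\one_{E_\nu}$ to $\one_{E_{\nu+1}}$ in twelve slides, six for each orientation of the cells. All cells of one orientation are treated at once, with the same flux. We use Lemma~\ref{L:5.1} with $n=n_\nu=8\lceil2^{\sqrt\nu}\rceil$.

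The flux vanishes at $0$ and $1$, so the pieces at rest are weak solutions. The sum of all moving and resting pieces is also one, since they do not overlap. For the same reason their entropy productions add. A moving piece produces at most $C4^{-\nu}/n_\nu$, by scaling. A resting piece produces at most its perimeter times $\int|f(t,\xi)|\,dt$, which is at most $C2^{-\nu}\cdot2^{-\nu}/n_\nu$. So the total variation of $\fe_\xi$ in generation $\nu$ is at most $C/n_\nu$, for every $\xi$.

Let $t_\nu=1/(\nu+1)$. On $[t_{\nu+1},t_\nu]$ we run these twelve slides in reverse, on intervals of equal length, with the flux rescaled and its sign changed. Then $u(t_\nu)=\one_{E_\nu}$. Put $u=\one_{E_0}$ for $t\ge1$, and $f=0$ for $t\notin(0,1)$. On $[t_{\nu+1},t_\nu]$,
$$
|\po_t^a\po_\xi^bf|\le C_{ab}\,2^{-\nu}(\nu+1)^{2a+2}\,n_\nu^{2a+4b+2},
$$
which tends to $0$ as $\nu\to\infty$. Hence $f\in C_c^\infty(\R^2;\R^2)$. The tails of $\sum_\nu1/n_\nu$ decay faster than every power of $\nu$, which proves (i).

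\smallskip
Step \#3 (The trace). For $t\le t_\nu$, the mean of $u(t)$ over each cell of generation $\nu$ is $\ve^2$. So $u(t)\rightharpoonup u_0=\ve^2\one_\Delta$ as $t\to0+$. On the other hand, by Lemma~\ref{L:5.1}(i), the set where $u(t)\ne0$ has measure at most $2\ve^2|\Delta|$. Therefore
$$
\|u(t)-u_0\|_{L^1}\ge\ve^2(1-2\ve^2)|\Delta|\qquad\text{for all }t>0,
$$
which proves (ii).
\end{proof}

\end{document}
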